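\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Distinguished representations of $\GL_n(\CC)$]{Classification and Gamma Factors of Distinguished Representations of $\GL_n(\CC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
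We determine all irreducible admissible representations of $\GL_n(\CC)$ that are distinguished by $\GL_n(\RR)$. The generic and unitary cases were known. The criterion is the vanishing of certain classes in the local intersection cohomology of Schubert varieties. For multiplicity-free Langlands parameters, in particular at every regular infinitesimal character, it becomes an elementary matching condition. We also compute the Rankin--Selberg gamma factor at $\half$ of every distinguished pair, which can be $-1$, and show that twists by characters detect the distinction of every generic representation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Write $G_n(F)=\GL_n(F)$ for $F=\RR,\CC$. Representations are admissible, smooth, Fr\'echet and of moderate growth. A representation of $G_n(\CC)$ is \emph{distinguished} if it carries a nonzero continuous $G_n(\RR)$-invariant linear form.

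For $a,b\in\CC$ with $a+b\in\ZZ$ put $\chi_{a,b}(z)=z^a\bar z^{-b}$. An irreducible $\pi$ is the Langlands quotient of a principal series induced from characters $\chi_{a_i,b_i}$. We call the multiset $\varphi=\{(a_i,b_i)\}$ its \emph{parameter}. Kemarsky \cite[Theorem 1.3]{Ke} proved that a distinguished $\pi$ satisfies the following condition.
\begin{itemize}
\item[(K)] $\varphi$ is stable under $(a,b)\mapsto(b,a)$, and each pair $(a,a)$ with $a\in\half+\ZZ$ has even multiplicity.
\end{itemize}
He applied this to gamma factors. The exact form of that application is as follows.

\begin{thm}\label{gamma}
Let $\psi(z)=e^{2\pi(z-\bar z)}$.

{\rm(a)} If $\pi,\pi'$ are irreducible and distinguished, with parameters $\{(a_i,b_i)\}$ and $\{(a'_j,b'_j)\}$, then
\[
\gamma(\half,\pi\times\pi';\psi)=(-1)^{\#\{(i,j)\,:\ a_i+a'_j\in-\frac12-\ZZ_{\ge0}\}}.
\]

{\rm(b)} An irreducible generic $\pi$ is distinguished if and only if $\gamma(\half,\pi\times\chi_{k,k};\psi)=1$ for all $k\in\ZZ$.
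\end{thm}

Our main result completes (K) to a necessary and sufficient condition. Assume (K), and let $\alpha_1<\alpha_2<\cdots$ be the integers among the $a_i$. Let $M^+$ be the matrix whose $(i,j)$ entry is the multiplicity of $(\alpha_i,\alpha_j)$ in $\varphi$. Define $M^-$ in the same way from $\half+\ZZ$. For $\eps=\pm1$, an \emph{$\eps$-matrix} is a symmetric matrix with entries in $\ZZ_{\geq0}$, with even diagonal if $\eps=-1$. Thus $M^\eps$ is an $\eps$-matrix.

Let $M$ be an $\eps$-matrix with row sums $\mu$ and total sum $n$. Let $P\subset\GL_n$ be the block upper triangular group of type $\mu$. The orbits $O_N$ of $P\times P$, acting on $\GL_n$ by $g\mapsto{}^tp\,g\,q$, are indexed by the matrices $N$ over $\ZZ_{\ge0}$ with row and column sums $\mu$. On $O_N$, the first $i$ block rows and first $j$ block columns form a matrix of rank $\sum_{i'\le i,\,j'\le j}N_{i'j'}$. Write $N\le M$ if $O_M\subset\overline{O_N}$. For an $\eps$-matrix $N$ put
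\[
Q_N=\{g\in O_N:{}^tg=\eps g\},\qquad d(N)=\eps\sum_{i<j}N_{ij}.
\]
In Section \ref{orbits} we lift the fundamental class of $Q_N$ to a class $\eta_N$ in equivariant intersection cohomology. We then restrict it to a slice $S_M$ transversal to $O_M$. The result $\rho_M(\eta_N)$ is the class of $\overline{Q_N}\cap S_M$ in the local intersection cohomology of $\overline{O_N}\cap S_M$ at the base point. Call $M$ \emph{primitive} if
\[
\rho_M(\eta_N)=0\quad\text{for every $\eps$-matrix $N<M$ with $d(N)<d(M)$}.
\]
This property does not depend on the choice of lifts (Lemma \ref{head}).

\begin{thm}\label{main}
An irreducible representation of $G_n(\CC)$ is distinguished if and only if it satisfies {\rm(K)} and both $M^+$ and $M^-$ are primitive.
\end{thm}

The criterion has a closed form when no character is repeated. Each $(a,b)\in\varphi$ with $a\le b$ integers gives an interval $[a,b]$, possibly a point. We call these the intervals of $\varphi$, and count them with multiplicity.

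\begin{thm}\label{free}
An irreducible $\pi$ with multiplicity-free parameter $\varphi$ is distinguished if and only if
\begin{enumerate}
\item $\varphi$ is stable under $(a,b)\mapsto(b,a)$;
\item $\varphi$ contains no pair $(a,a)$ with $a\in\half+\ZZ$;
\item there is an injective map sending each interval of $\varphi$ of positive length to an interval of $\varphi$ contained in its interior.
\end{enumerate}
These conditions are sufficient for arbitrary $\varphi$.
\end{thm}

For example, $\{(1,4),(4,1),(2,2),(3,3)\}$ gives a distinguished representation and $\{(1,3),(3,1),(2,4),(4,2)\}$ does not. Adding $\half$ to all entries reverses both answers.

Theorem \ref{free} is deduced from two general tests. A \emph{truncation} of $M$ keeps the diagonal, keeps the entries $M_{ij},M_{ji}$ for $[i,j]$ in a family closed under subintervals, and replaces the other entries by zero. Let $\lambda(M)$ be the Robinson--Schensted--Knuth shape of $M$. Let $K$ be $\mathrm O_n(\CC)$ if $\eps=1$ and $\mathrm{Sp}_n(\CC)$ if $\eps=-1$. The $K$-orbits on the variety $Y$ of flags of type $\mu$ are indexed by the $\eps$-matrices. So
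\[
\Lambda=\{(F,x)\in Y\times\operatorname{Lie}K:\ xF_i\subset F_{i-1}\text{ for all }i\}
\]
is a disjoint union of vector bundles $\Lambda_N$ over these orbits.

\begin{thm}\label{tests}
Let $M$ be an $\eps$-matrix.

{\rm(a)} If $M$ is primitive, then for every truncation $M'$ and every $k\ge1$ with $(-1)^k=\eps$, the diagram $\lambda(M')$ has an even number of columns of length $k$.

{\rm(b)} If $\Lambda_M$ is not contained in the closure of $\Lambda\smallsetminus\Lambda_M$, then $M$ is primitive.

{\rm(c)} The converse of {\rm(a)} is false. The representation of $G_8(\CC)$ whose parameter is two copies of $\{(1,3),(3,1),(2,4),(4,2)\}$ passes the test in {\rm(a)} and is not distinguished.
\end{thm}

\begin{rem}
a) Proposition \ref{model} restates primitivity as a finite problem in linear algebra on Soergel bimodules. We have no purely combinatorial form of Theorem \ref{main} when characters repeat. We do not know whether the converse of Theorem \ref{tests}(b) holds.

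b) The arXiv version of \cite[Theorem 1.1]{Ke} asserts that the value in Theorem \ref{gamma}(a) is always $1$. It is $-1$ for the trivial representations of $G_2(\CC)$ and $G_1(\CC)$, where a zero meets a pole. Matringe and Offen \cite{MO} found this phenomenon over $p$-adic fields. They proved that the root number is $1$, also over $\CC$, and (a) is an explicit consequence of that fact. Part (b) extends \cite[Appendix B]{Ke}, which treats exponents in $(-\half,\half)$.
\end{rem}

The closest earlier classification is that of Pattanayak, Wu and Zhang \cite{PWZ}, who settled the generic and the unitary cases. We use their results. That distinction should be governed by the geometry of a dual subgroup is the philosophy of relative Langlands duality \cite{BZSV}; Shtotland \cite{Sh} carries it out for the $p$-adic pair $(\GL_{2n},\mathrm{Sp}_{2n})$. Our argument rests on Soergel's description of Harish-Chandra bimodules, and Section \ref{proofmain} adapts the method of his structure theorem.

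Section \ref{orbits} is geometric: it computes a module built from the orbits $Q_N$. In Section \ref{proofmain} we find the same module in the distributions on $G_n(\CC)/G_n(\RR)$, which proves Theorem \ref{main}. Theorems \ref{free} and \ref{tests} are proved in Section \ref{explicit}, and Theorem \ref{gamma} in Section \ref{gammas}.

\section{Notation and preliminaries}

Cohomology has complex coefficients. Morphisms of complexes may have any degree, and we suppress shifts when they play no role.

\subsection*{Sheaves}
Let $V=\CC^n$. For a composition $\mu$ of $n$, let $Y_\mu$ and $Y_\mu^\vee$ be the varieties of flags of type $\mu$ in $V$ and $V^*$. Put
\[
\cX_{\mu,\nu}=[\GL(V)\backslash(Y_\mu\times Y^\vee_\nu)]=[\GL_n/P_\mu\times P_\nu].
\]
The orbits $i_N:O_N\to\cX_{\mu,\nu}$ are indexed by the matrices with row sums $\mu$ and column sums $\nu$. A complex is \emph{semisimple} if it is a finite sum of shifts of the intersection complexes $\IC_N$. The following facts are standard \cite{Gi,JMW,So2}.

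The only morphisms $\IC_N\to\IC_M$ of degree $\le0$ are the multiples of the identity. The stalks and costalks of $\IC_N$ lie in degrees of a single parity. For semisimple $\cF$, the restriction maps
\begin{equation}\label{surj}
\Hom(\IC_N,\cF)\to H^*(O_N,i_N^!\cF),\qquad \Hom(\cF,\IC_N)\to\Hom(i_N^*\cF,\CC)
\end{equation}
are surjective. The functor $B(\cF)=H^*(\cX_{\mu,\nu},\cF)$, from semisimple complexes to modules over $E=H^*(\cX_{\mu,\nu})$, is fully faithful. Its values are free over $H^*_{\GL(V)}(\mathrm{pt})$.

\subsection*{Shapes}
View $N$ as a multiset of $n$ points $(i,j)$. Write $(i,j)\succ(i',j')$ if $i<i'$ and $j>j'$. By Greene's theorem, the first $k$ rows (columns) of $\lambda(N)$ have the size of a largest union of $k$ antichains (chains). If $N$ is symmetric, $\lambda(N)$ has $\tr N$ columns of odd length. See \cite[Chapter 7]{Sta}. We write $\unrhd$ for the dominance order.

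Let $p:Y_\nu\to Y_\mu$ forget some steps of a flag. We call $p_*$ and $p^!$, applied in the first or second variable, \emph{left} or \emph{right operators}. After pull-back to complete flags, the description of the two-sided cells of $S_n$ and of their order \cite{KL,Ge} gives the following.
\begin{itemize}
\item[(C)] An operator takes $\IC_N$ to a sum of shifts of complexes $\IC_{N'}$ with $\lambda(N')\unrhd\lambda(N)$. If $\lambda(N')=\lambda(N)$, then $\IC_{N'}$ is a summand of the image of $\IC_N$ under some composite of operators.
\end{itemize}

Let $\lambda$ be a partition with column lengths $k_1,k_2,\dots$. Let $D_\lambda$ be the sum over $t$ of the antidiagonal permutation matrices on the index sets $\{1-\lceil k_t/2\rceil,\dots,\lfloor k_t/2\rfloor\}$. It is supported on $i+j\in\{0,1\}$, so its orbit is closed. Its row sums are a rearrangement of $\lambda$, and its shape is $\lambda$. The Kostka matrix is unitriangular, so every other matrix with the same row and column sums has shape $\rhd\lambda$.

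\subsection*{Harish-Chandra modules}
Fix an infinitesimal character, that is, a pair of multisets $\mathbf a=\{a_i\}$ and $\mathbf b=\{b_i\}$. For $c\in\CC/\ZZ$, let $\mu_c$ list the multiplicities of the $a_i\in c$, and $\nu_c$ those of the $b_i\in-c$, in increasing order of the entries. Parameters $\varphi$ correspond to the orbits in $\cX=\prod_c\cX_{\mu_c,\nu_c}$. Put
\[
A=\operatorname{End}\Big(\bigoplus_\varphi\IC_\varphi\Big),\qquad E=H^*(\cX),\qquad B_\varphi=B(\IC_\varphi).
\]
Let $e_\varphi\in A$ be the projections, and let $e$ be the projection onto the constant sheaf. Then $eAe=E$ and $eAe_\varphi\cong B_\varphi$. A hat denotes completion.

\begin{thm}[\cite{So1,So2,St}; see \cite{Vu} for non-integral blocks]\label{soergel}
The Harish-Chandra modules of $G_n(\CC)$ of finite length with generalized infinitesimal character $(\mathbf a,\mathbf b)$ form a category equivalent to that of finite-dimensional $\hat A$-modules. The equivalence has these properties.
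\begin{enumerate}
\item The Langlands quotient with parameter $\varphi$ goes to the simple module at $e_\varphi$. The only simple module not killed by $e$ is the generic one, which is the only one of Gelfand--Kirillov dimension $n(n-1)$.
\item The two copies of the centre of $\mathcal U(\mathfrak{gl}_n)$ act through $\hat E$. They act as the infinitesimal character $(\mathbf a+x,\mathbf b+x')$, where $x,x'$ are the Chern roots of the flags in $V$ and $V^*$.
\item The functor $X\mapsto eX$ turns translation onto a wall into restriction of scalars, and translation off a wall into extension of scalars.
\end{enumerate}
\end{thm}

We also use three facts about distinction.
\begin{itemize}
\item An irreducible representation has at most one invariant form up to scalars \cite[Theorem 8.2.5]{AG}.
\item Every $(\mathfrak{gl}_n(\RR),\mathrm O(n))$-invariant form on its Harish-Chandra module is continuous \cite{BD,BrD}.
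\item A generic irreducible representation satisfying (K) is distinguished. A product of characters $(\det/|\det|)^r$ of groups $G_k(\CC)$ is distinguished if and only if each factor with $r$ odd occurs an even number of times \cite[Theorems 1.1, 1.2 and \S2.2]{PWZ}.
\end{itemize}

\section{Symmetric orbits and their classes}\label{orbits}

Fix $\eps$ and a nondegenerate $\eps$-symmetric form on $V$, with isometry group $K$. The form identifies $Y=Y_\mu$ with $Y_\mu^\vee$. The diagonal $\Delta\subset Y\times Y$ gives a map
\[
f:[K\backslash Y]=[\{g\in\GL_n:{}^tg=\eps g\}/P]\longrightarrow\cX_{\mu,\mu}.
\]
The preimage of $O_N$ is empty unless $N$ is an $\eps$-matrix, and then it is the single orbit $Q_N$. The reductive part of its stabilizer is the product of the groups $\GL(N_{ij})$, $i<j$, and the groups $\mathrm O(N_{ii})$ or $\mathrm{Sp}(N_{ii})$. Hence the equivariant cohomology of $Q_N$ is even and is a quotient of that of $O_N$.

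For semisimple $\cF$, consider the cohomology with supports
\[
\Phi(\cF)=H^*_{K,\Delta}(Y\times Y,\cF),
\]
graded so that $\IC_N$ is perverse on $Y\times Y$. Up to a shift this is $H^*(f^!\cF)$.

Let $M$ be an $\eps$-matrix, and choose a monomial matrix $w_M\in Q_M$. Its nonzero positions, or \emph{pivots}, are the points of $M$. For pivots $p\succ p'$, let $u_{p,p'}$ be the matrix unit in the row of $p$ and the column of $p'$. Put
\[
S_M=w_M+\operatorname{span}\{u_{p,p'}\}.
\]
The span is complementary to the tangent space of $O_M$, and is stable under $\sigma(g)=\eps\,{}^tg$. So $S_M\to\cX_{\mu,\mu}$ and $S_M^\sigma\to[K\backslash Y]$ are smooth near $w_M$. The involution $\sigma$ fixes exactly $\sum_{i<j}M_{ij}$ of the lines $\CC u_{p,p'}$, and acts on them by $\eps$. With $\ell=\dim S_M$ we get
\begin{equation}\label{dims}
\operatorname{codim}O_M=\ell,\qquad \operatorname{codim}_YQ_M=\tfrac12(\ell+d(M)).
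\end{equation}
Thus the fundamental class of $Q_M$ in $O_M$ has degree $d(M)$ in our grading.

Smooth base change, followed by forgetting supports, gives a natural map
\[
\rho_M:\Phi^j(\cF)\to H^{j-d(M)}_{S_M^\sigma}(\cF|_{S_M})_{w_M}\to H^{j-d(M)}(\cF|_{S_M})_{w_M}.
\]
Here restriction to $S_M$ is shifted so as to preserve perversity.

\begin{lem}\label{head}
{\rm(a)} Restriction to an open union of orbits is surjective on $\Phi(\cF)$. In particular, the fundamental class of $Q_N$ extends to a class $\eta_N\in\Phi^{d(N)}(\IC_N)$.

{\rm(b)} $\Phi(\cF)$ is spanned by the classes $u\eta_N$, for $u\in\Hom(\IC_N,\cF)$.

{\rm(c)} An $\eps$-matrix $M$ is primitive if and only if $\Phi(\IC_M)$ is not spanned by the images of morphisms $\IC_N\to\IC_M$ of positive degree.
\end{lem}
\begin{proof}
We may take $\cF$ indecomposable. Filter $\Phi(\cF)$ by supports. The term for $N$ is the tensor product of $H_K^*(Q_N)$ with the costalk of $\cF$ at $N$. All terms have the same parity, so the connecting maps vanish. This gives (a). By \eqref{surj}, the term for $N$ is spanned by the classes $u\eta_N$, which gives (b).

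Let $I\subset\Phi(\IC_M)$ be the span in (c). By (b), $\Phi(\IC_M)=\CC\eta_M+I$, and $I$ contains the classes supported off $O_M$. Note that $\rho_M(\eta_M)\ne0$.

If $\eta_M\in I$, then $\eta_M=\sum u_i\eta_{N_i}$ with $\deg u_i>0$. So some $\rho_M(\eta_{N_i})$ is nonzero, and $d(N_i)<d(M)$.

Conversely, suppose $\rho_M(\eta_N)\neq0$ and $d(N)<d(M)$. By \eqref{surj} there is $u:\IC_N\to\IC_M$ of degree $d(M)-d(N)$ with $\rho_M(u\eta_N)\ne0$. Then $u\eta_N$ agrees on $O_M$ with a nonzero multiple of $\eta_M$. Hence $\eta_M\in I$.
\end{proof}

\begin{lem}\label{transfer}
{\rm(a)} A truncation of a primitive matrix is primitive.

{\rm(b)} If $\eps=1$, the block sum $M'\oplus(1)$ is primitive if and only if $M'$ is.
\end{lem}
\begin{proof}
In (a) it is enough to delete the entries $M_{ij}=M_{ji}$, where $[i,j]$ is maximal under inclusion in the support of $M$. In both cases write the larger matrix as $M=M'+D$. Let $U$ be the union of the orbits $O_{N'+D}$ with $N'\le M'$.

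In (b), $U$ is the whole open set $\bigcup_{N\le M}O_N$. In (a), it is the closed part of this open set on which the corners of block sizes $(i,j-1)$ and $(j-1,i)$ have the same ranks as on $O_M$. On $S_M$ these two conditions say that all coordinates $u_{p,p'}$ involving a pivot of $D$ vanish.

So in both cases $g\mapsto g\oplus w_D$ identifies $S_{M'}$ with $S_M\cap U$, compatibly with $\sigma$ and with the orbits. It therefore defines smooth maps of quotient stacks, from $\bigcup_{N'\le M'}O_{N'}$ to $U$ and between the $\sigma$-fixed loci. Pull-back takes $\IC_{N'+D}$ to $\IC_{N'}$. By Lemma \ref{head}(a), it takes $\eta_{N'+D}$ to the restriction of a possible choice of $\eta_{N'}$. For this choice $\rho_{M'}(\eta_{N'})=\rho_M(\eta_{N'+D})$. Since $d(N'+D)-d(N')$ is constant, the lemma follows.
\end{proof}

We now compute $\Phi$ algebraically. Write $R=H^*_K(Y)=H_K^*(Y\times Y)/J$, where $J$ is the kernel of restriction to $\Delta$. Put
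\[
\Psi(\cF)=\{v\in H^*_K(Y\times Y,\cF):Jv=0\}.
\]
Forgetting supports gives a map $\Phi\to\Psi$.

A \emph{trace functor} is a family of additive functors $T_\mu$ on the semisimple complexes on $\cX_{\mu,\mu}$, one for each composition of $n$, with the following structure. For each $p:Y_\nu\to Y_\mu$ there are natural isomorphisms
\begin{equation}\label{trace}
T_\mu((1\times p)_*\cG)\cong T_\nu((p\times1)^!\cG),\qquad \cG\text{ on }\cX_{\mu,\nu},
\end{equation}
and likewise with the two variables interchanged.

\begin{lem}\label{aretraces}
$\Phi$ and $\Psi$ are trace functors, and $\Phi\to\Psi$ commutes with \eqref{trace}.
\end{lem}
\begin{proof}
Let $\Gamma=\{(pF,F)\}\subset Y_\mu\times Y_\nu$. It is the preimage of $\Delta_\mu$ under $1\times p$, and the isomorphic image of $\Delta_\nu$ under $p\times1$. So for $\Phi$, both sides of \eqref{trace} equal $H^*_{K,\Gamma}(\cG)$.

Put $E'=H_K^*(Y_\mu\times Y_\nu)$. By Leray--Hirsch and Poincar\'e duality along $p$,
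\begin{align*}
H^*_K(\Gamma)&=E'\otimes_{H_K^*(Y_\mu\times Y_\mu)}H_K^*(\Delta_\mu),\\
H_K^*((p\times1)^!\cG)&=\Hom_{E'}(H_K^*(Y_\nu\times Y_\nu),H_K^*(\cG)).
\end{align*}
In the second line, evaluation at $1$ is the Gysin map. By adjunction, both sides of \eqref{trace} for $\Psi$ equal $\Hom_{E'}(H^*_K(\Gamma),H^*_K(\cG))$. On both sides, $\Phi\to\Psi$ forgets the support $\Gamma$.
\end{proof}

\begin{lem}\label{vanish}
Suppose that a trace functor $T$ vanishes on $\IC_{D_\lambda}$, and on every $\IC_N$ with $\lambda(N)\rhd\lambda$. Then it vanishes on every $\IC_M$ with $\lambda(M)=\lambda$.
\end{lem}
\begin{proof}
By (C), $\IC_M$ is a summand of a complex obtained from $\IC_{D_\lambda}$ by operators. Left and right operators commute, and \eqref{trace} trades each left operator for a right one. So $T(\IC_M)$ is a summand of $T(\cF)$, where $\cF$ is obtained from $\IC_{D_\lambda}$ by right operators only. The summands of $\cF$ have the same row and column sums as $D_\lambda$. Each is therefore $\IC_{D_\lambda}$ or has shape $\rhd\lambda$.
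\end{proof}

\begin{prop}\label{compare}
Suppose that $\eps=-1$ or that $n$ is odd. Then, naturally in $\cF$,
\[
\Phi(\cF)\cong\Psi(\cF)\cong\Hom_E(B(\mathbb D\cF),R),
\]
where $\mathbb D$ is Verdier duality.
\end{prop}
\begin{proof}
Under the hypothesis, $K$ acts on flags through a connected group with the same ring $H_K^*(\mathrm{pt})$. So Poincar\'e duality holds over this ring. Now $H^*_K(Y\times Y,\cF)$ is obtained from $B(\cF)$ by extension of scalars and is free, and $R$ is free and self-dual. Dualizing $\Psi(\cF)=\Hom_{H^*_K(Y\times Y)}(R,H^*_K(\cF))$ gives the second isomorphism.

The kernel and cokernel of $\Phi\to\Psi$ are trace functors. By Lemma \ref{vanish} and descending induction on $\lambda$, it suffices to treat the closed orbit $O=O_{D_\lambda}\subset Y\times Y$.

The points of $O$ are the pairs $(F,F')$ such that $F$ and $F'^\perp$ have a common refinement $W_1\subset\dots\subset W_t=V$. The sizes of its steps are the nonzero entries of $D_\lambda$, read along the staircase. So $O$ is a flag variety, and $Q=O\cap\Delta$ is the subvariety of flags with $W_s^\perp=W_{t-s}$.

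The ideal $J$ is generated by the Chern class relations $c(F_i)=c(F'_i)$. Each $W_s$ is one of the $F_i$ or one of the $F_i'^\perp$, and $c(V)=c(V^*)$. So on $O$ these relations amount to
\[
c(W_s/W_{s-1})=c\big((W_{t+1-s}/W_{t-s})^*\big)\quad\text{for all }s.
\]
The quotient of $H^*_K(O)$ by them is a polynomial ring. Its generators are the Chern classes of the first half of the steps, and the even Chern classes of the middle step if there is one. This ring is $H^*_K(Q)$.

Thus the restriction $H^*_K(O)\to H^*_K(Q)$ is surjective with kernel $JH_K^*(O)$. Its transpose, the Gysin map, is then injective with image the annihilator of $J$. This is the map $\Phi(\IC_{D_\lambda})\to\Psi(\IC_{D_\lambda})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Until Lemma \ref{even} we assume that $n=2m+1$ is odd. Let $\mathfrak g$ and $\mathfrak h$ be the complexified Lie algebras of $G_n(\CC)$ and $G_n(\RR)$. Using the Hecke algebras of \cite[Chapters I--II]{KV}, form the module
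\[
\cD=\mathcal R(\mathfrak g,\mathrm U(n))\otimes_{\mathcal R(\mathfrak h,\mathrm O(n))}\CC .
\]
It consists of the $\mathrm U(n)$-finite distributions on $G_n(\CC)/G_n(\RR)$ supported on $\mathrm U(n)/\mathrm O(n)$. For admissible $X$, Frobenius reciprocity gives
\[
\Hom(\cD,X)=\Hom_{\mathfrak h,\mathrm O(n)}(X^\vee,\CC).
\]
For irreducible $\pi$, the contragredient is the twist of $\pi$ by $g\mapsto{}^tg^{-1}$, and this automorphism preserves $G_n(\RR)$. By automatic continuity, \emph{$\pi$ is distinguished if and only if its Harish-Chandra module is a quotient of $\cD$.}

Let $C$ be the polynomial algebra on the Casimir elements of degrees $2,4,\dots,2m$ in the holomorphic copy of $\mathcal U(\mathfrak{gl}_n)$.

\begin{lem}\label{socle}
Each $\mathrm U(n)$-isotypic component of $\cD$ is free of finite rank over $C$. For every maximal ideal $\fm\subset C$, every irreducible submodule of $\cD/\fm\cD$ is generic.
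\end{lem}
\begin{proof}
The normal space to $\mathrm U(n)/\mathrm O(n)$ is $i\,\mathfrak{so}_n(\RR)$. Filtering by transversal order gives
\[
\operatorname{gr}\cD=\CC[\GL_n(\CC)\times^{\mathrm O_n(\CC)}\mathfrak{so}_n(\CC)].
\]
Symbols of elements of $\mathcal U(\mathfrak g)$ act through the map $[k,y]\mapsto kyk^{-1}\in\mathfrak{gl}_n$. The generators of $C$ have symbols $\tr y^{2j}$, and these freely generate the invariants on $\mathfrak{so}_n$.

Kostant's theorems \cite{Ko} now give the freeness. They also show that $\operatorname{gr}(\cD/\fm\cD)$ is the ring of functions on $\GL_n\times^{\mathrm O_n}\mathcal N$, where $\mathcal N$ is the nilpotent cone of $\mathfrak{so}_n$. This ring is a domain.

Since $n$ is odd, $\mathcal N$ contains regular nilpotent elements of $\mathfrak{gl}_n$. So this variety dominates the nilpotent cone of $\mathfrak{gl}_n$. For any $v\neq0$ in $\cD/\fm\cD$, the symbols of the annihilator of $v$ kill the symbol of $v$, and so they vanish on that cone. Hence $v$ generates a module of Gelfand--Kirillov dimension at least $n(n-1)$.
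\end{proof}

Fix an infinitesimal character $(\mathbf a,\mathbf a)$ in which the entries from $\half+\ZZ$ are even in number, and the classes $c$ and $-c$ always have equally many entries. Every $\pi$ satisfying (K) has such an infinitesimal character. The number of integer entries is then odd.

Let $\fm\subset C$ be the corresponding maximal ideal. Apply Theorem \ref{soergel} to the $(\mathbf a,\mathbf a)$-components of the modules $\cD/\fm^k\cD$, and pass to the limit. We obtain an $\hat A$-module $\hat\cD$. By Lemma \ref{socle} it is free of finite rank over $\hat C$, and no nonzero submodule of $\hat\cD/\fm\hat\cD$ is killed by $e$.

Let $R$ be the quotient of $E$ in which the two infinitesimal characters $\mathbf a+x$ and $\mathbf a+x'$ are set equal. It is a tensor product. The classes $\ZZ$ and $\half+\ZZ$ contribute the rings $H_K^*(Y)$ of Section \ref{orbits}, for $\eps=1$ and $\eps=-1$ respectively. Each pair of classes $c\ne-c$ contributes $E_c=H^*(\cX_{\mu_c,\nu_c})$.

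\begin{prop}\label{model}
There are isomorphisms $e_\varphi\hat\cD\cong\Hom_{\hat E}(\hat B_\varphi,\hat R)$, compatible with the action of $\hat A$. Hence the representation with parameter $\varphi$ is distinguished if and only if $\Hom_E(B_\varphi,R)$ is not spanned by the maps that factor through a homomorphism $B_\varphi\to B_{\varphi'}$ of positive degree.
\end{prop}
\begin{proof}
\emph{Step 1: $e\hat\cD\cong\hat R$.}
The algebra $\mathfrak h$ is the diagonal in $\mathfrak{gl}_n\times\mathfrak{gl}_n$. So for central $z$ we have $z\otimes1\equiv1\otimes\check z$ modulo $\mathcal U(\mathfrak g)\mathfrak h$, where $z\mapsto\check z$ is the principal anti-automorphism. Thus the two infinitesimal characters agree on $\cD$, and $\hat E$ acts on $\hat\cD$ through $\hat R$.

Let $\mathbf o$ be obtained from $\mathbf a$ by replacing all entries in each class modulo $\ZZ$ by one representative of that class. At $(\mathbf o,\mathbf o)$ there is a single irreducible representation. It is generic and satisfies (K), so it has exactly one invariant form up to scalars. By Nakayama's lemma, $\hat\cD_{\mathbf o}$ is a nonzero cyclic $\hat R_{\mathbf o}$-module. It has dimension $m$ by Lemma \ref{socle}, and $\hat R_{\mathbf o}$ is a power series ring in $m$ variables. Hence $\hat\cD_{\mathbf o}\cong\hat R_{\mathbf o}$.

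Let $\tau$ be the irreducible algebraic representation of $\GL_n(\CC)$ with extremal weight $\mathbf o-\mathbf a$. It agrees on $G_n(\RR)$ with $g\mapsto\tau(\bar g)$, which we denote by $\bar\tau$. The tensor identity gives $\tau\otimes\cD\cong\bar\tau\otimes\cD$. Complete both sides at $(\mathbf o,\mathbf a)$, and recall that the two infinitesimal characters agree on $\cD$. The left side becomes the translate of $\hat\cD$ onto the wall in the first variable. The right side becomes the translate of $\hat\cD_{\mathbf o}$ off the wall in the second variable.

Let $\hat Z_{\mathbf a}$ and $\hat Z_{\mathbf o}$ be the completions of the second centre. Theorem \ref{soergel}(3) gives an isomorphism of $\hat Z_{\mathbf a}$-modules
\[
e\hat\cD\cong\hat R_{\mathbf o}\otimes_{\hat Z_{\mathbf o}}\hat Z_{\mathbf a}=\hat R.
\]
Since $\hat Z_{\mathbf a}$ surjects onto $\hat R$, Step 1 is proved.

\emph{Step 2: the natural map $\hat\cD\to\cD'=\Hom_{\hat E}(e\hat A,e\hat\cD)$ is bijective.}
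Choose $r$ generators of $eA$ over $E$. They embed $\cD'$ in $(e\hat\cD)^r$. An element of $\hat\cD/\fm\hat\cD$ killed by all of them generates a submodule killed by $e$, so it is zero. Thus $\hat\cD\to(e\hat\cD)^r$ is a map of free $\hat C$-modules that is injective modulo $\fm$. It is therefore a split injection. In particular $\cD'/\hat\cD$ is torsion-free over $\hat C$.

On the other hand, $\cD'/\hat\cD$ is killed by $e$, and so by $AeA$. Let $\theta\in E$ be the product over the classes of the discriminants of the Chern roots. After inverting $\theta$, the ring $E$ is \'etale over the equivariant cohomology of a point. Each $B_\varphi$ is free over the latter ring, so it becomes projective over $E[\theta^{-1}]$. Hence a power of $\theta$ lies in $AeA$.

The ring $R$ is free over $R_{\mathbf o}$. The image of $\theta$ in the domain $R_{\mathbf o}$ is nonzero, because a generic element of $\operatorname{Lie}K$ has distinct eigenvalues. So $\cD'/\hat\cD$ is supported in dimension less than $m$, and is a torsion $\hat C$-module. It therefore vanishes.

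The two steps give the first assertion. The second expresses the condition that the simple module at $e_\varphi$ is a quotient of $\hat\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for odd $n$]
By \cite{Ke} we may assume (K). The algebra $A$ and the module in Proposition \ref{model} are tensor products over the sets $\{c,-c\}$, so we can treat each factor separately.

For $c\ne-c$, exchanging the two flags identifies the stacks of $c$ and $-c$. The factor is
\[
\Hom_{E_c\otimes E_c}(B(\cF)\otimes B(\cF'),E_c)=\Hom_{E_c}(B(\cF),B(\mathbb D\cF'))=\Hom(\cF,\mathbb D\cF').
\]
By (K), the orbits of $\varphi$ for $c$ and $-c$ correspond. The identity map does not factor through morphisms of positive degree. So this factor imposes no condition.

For the classes $\ZZ$ and $\half+\ZZ$, Proposition \ref{compare} applies. It identifies the factors with $\Phi\circ\mathbb D$. Since $\mathbb D$ fixes each $\IC_N$, Lemma \ref{head}(c) shows that the remaining condition is the primitivity of $M^+$ and $M^-$.
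\end{proof}

For even $n$ we use the next lemma. It replaces $M^+$ by $M^+\oplus(1)$, so Lemma \ref{transfer}(b) then finishes the proof of Theorem \ref{main}.

\begin{lem}\label{even}
Let $\pi$ be an irreducible representation of $G_n(\CC)$ with parameter $\varphi$, and let $\chi=\chi_{k,k}$ for a sufficiently large integer $k$. Then $\pi\times\chi$ is irreducible with parameter $\varphi\cup\{(k,k)\}$. It is distinguished if and only if $\pi$ is.
\end{lem}
\begin{proof}
All products $\chi\times\chi_{a_i,b_i}$ are irreducible, so their factors can be exchanged. Hence $\pi\times\chi$ is the image of the long intertwining operator on the standard module of $\varphi\cup\{(k,k)\}$. This proves the first claim.

Realize this representation on the space of lines in $\CC^{n+1}$. The group $G_{n+1}(\RR)$ has two orbits, the real and the non-real lines. We apply Frobenius reciprocity and Borel's lemma, as in \cite{CS}.

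Let $l$ be a non-real line. Its stabilizer acts on $\CC^{n+1}/l$. The image contains the unipotent radical of the parabolic subgroup fixing $\bar l$, and a copy of $\CC^\times$ scaling $\bar l$. So an invariant form on the open orbit gives a quotient of a Jacquet module of $\pi$. On it $\CC^\times$ acts by $\chi$ times a character depending only on $n$. For large $k$, the infinitesimal character of $\pi$ rules this out.

On the closed orbit the modulus characters cancel. The positive scalars on a real line act trivially through $\chi$, and nontrivially on every transversal derivative of positive order. Only order zero remains, and it contributes exactly $\Hom_{G_n(\RR)}(\pi,\CC)$.
\end{proof}

\section{Proofs of Theorems \ref{free} and \ref{tests}}\label{explicit}

\begin{proof}[Proof of Theorem \ref{tests}(a)]
By Lemma \ref{transfer}(a) we may take $M'=M$. Put $\lambda=\lambda(M)$. We first show that $D_\lambda$ is primitive.

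Let $\Phi^{>}(\cF)\subset\Phi(\cF)$ be the span of the images of morphisms from complexes $\IC_N$ with $\lambda(N)\rhd\lambda$. An operator $L$ has a left adjoint $L'$ which is again an operator. Any morphism $\cG\to L\cF$ factors through $LL'\cG\to L\cF$. By (C), $\Phi^>(L\cF)$ is therefore spanned by the images of the maps $\Phi(L\cG')\to\Phi(L\cF)$, where $\cG'\to\cF$ and the summands of $\cG'$ have shape $\rhd\lambda$. It follows that \eqref{trace} preserves $\Phi^>$. So $\Phi/\Phi^>$ is a trace functor.

Suppose that $D_\lambda$ is not primitive. By Lemma \ref{head}(c) and Nakayama's lemma, $\Phi/\Phi^>$ vanishes on $\IC_{D_\lambda}$. By Lemma \ref{vanish} it vanishes on $\IC_M$, which contradicts the primitivity of $M$.

Now attach to the index $i$ of $D_\lambda$ the number $i$ if $\eps=1$, and $i+\half$ if $\eps=-1$. The resulting representation is distinguished, by Theorem \ref{main}. It is the product, over the columns of $\lambda$, of characters $(\det/|\det|)^r$ of $G_k(\CC)$, where $k$ is the length of the column. Here $r$ depends only on $k$, and is odd exactly when $(-1)^k=\eps$. The unitary classification of \cite{PWZ} gives the result.
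\end{proof}

In matrix terms, $\Lambda$ corresponds to the pairs $(g,\xi)$ where $g=\sigma(g)$ and $\xi$ is a $\sigma$-anti-invariant covector at $g$, conormal to the orbit $O_N$ through $g$. Under the trace pairing, $x=\xi g$. At $w_N$, the covectors $\xi$ are the anti-invariant linear forms in the coordinates $u_{p,p'}$. So \eqref{dims} gives
\begin{equation}\label{dimL}
\dim\Lambda_N=\dim Y-d(N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{tests}(b)]
The argument resembles that of Thomas \cite{Th} on nodes and algebraic cycles. Write $w=w_M$ and $S=S_M$. Choose $(w,\xi)\in\Lambda_M$ outside the closure of $\Lambda\smallsetminus\Lambda_M$. View $\xi$ as an affine function on $S$ vanishing on $S^\sigma$.

We claim that, near $w$, the function $\xi$ has no stratified critical point $g\in S^\sigma\smallsetminus\{w\}$. Suppose that $g\in O_N$ is such a point. By transversality, $\xi|_{T_gS}$ extends uniquely to a covector $\xi_g$ conormal to $O_N$. By uniqueness it is anti-invariant, so $(g,\xi_g)\in\Lambda_N$. Moreover $\xi_g\to\xi$ as $g\to w$. Indeed, $\xi_g$ vanishes on a complement to $T_gS$ that varies continuously, namely the image of a fixed subspace of $\operatorname{Lie}(P\times P)$. This contradicts the choice of $\xi$.

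For any $N$, the vanishing cycle complex
\[
\mathcal V=R\Gamma_{\{\operatorname{Re}\xi\ge0\}}(\IC_N|_S)\big|_{\{\xi=0\}}
\]
is perverse and is supported on the stratified critical locus \cite[\S\S8.6, 10.3]{KSch}. Near $w$, its support therefore meets $S^\sigma$ only at $w$. Since $S^\sigma\subset\{\xi=0\}$, the map
\[
H^{-k}_{S^\sigma}(\IC_N|_S)_w\to H^{-k}(\IC_N|_S)_w
\]
factors through $H^{-k}_{S^\sigma}(\mathcal V)_w=H^{-k}_{\{w\}}(\mathcal V)$. This group is zero for $k>0$, by perversity. Hence $\rho_M(\eta_N)=0$ whenever $d(N)<d(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tests}(c)]
Here $\eps=1$ and $M=M^+$ has even entries. Doubling a matrix repeats each column of its shape, so $M$ passes the test in (a). The slice is
\[
S_M=\left\{\begin{pmatrix}z&I_4\\ I_4&0\end{pmatrix}\right\},\qquad z=(z_{ij})_{i,j=1,2},
\]
where the $z_{ij}$ are arbitrary $2\times2$ matrices.

Over the open set $\bigcup_{N\le M}O_N$, consider the proper equivariant map $q$ whose fibre at $(F,F')$ consists of the quadruples of lines
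\[
l_1\subset F_1\cap F_2'^\perp,\quad l_2\subset F_2\cap F_3'^\perp,\quad l'_1\subset F'_1\cap F_2^\perp,\quad l'_2\subset F'_2\cap F_3^\perp.
\]
On $S_M$, the line $l_i$ lies in the left kernel of the $i$th block row of $z$, and $l'_j$ lies in the right kernel of the $j$th block column. So $q^{-1}(S_M)$ is the vector bundle
\[
\bigoplus_{i,j}(\CC^2/l_i)^*\otimes(\CC^2/l'_j)^*\quad\text{over }(\mathbb P^1)^4,
\]
which is smooth of dimension $8$. Its image is the singularity of Kashiwara and Saito \cite{KS}.

The fibres of $q$ of dimension $1$, $2$ and $4$ lie over loci of dimension $5$, $3$ and $0$, and the remaining nonempty fibres are points. Hence $q$ is semismall, and $q_*\CC$ is, up to one overall shift, a sum of unshifted complexes $\IC_N$.

The conditions $F=F'$ and $l_i=l'_i$ define a $K$-stable closed subvariety, and so a class $\eta\in\Phi(q_*\CC)$. Over $S_M$, this subvariety is the rank $3$ subbundle of symmetric $z$ on the diagonal $(\mathbb P^1)^2\subset(\mathbb P^1)^4$. The quotient line bundle is $\mathcal O(-1,-1)$. So $\rho_M(\eta)\in H^6((\mathbb P^1)^4)$ is the push-forward of $c_1(\mathcal O(-1,-1))$ from the diagonal, and this is nonzero. Its perverse degree is $6-8<0$. By Lemma \ref{head}(a) and (b), some $\rho_M(\eta_N)$ with $d(N)<d(M)$ is nonzero. So $M$ is not primitive.
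\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Put $M=M^+$ and $r=\tr M$. Condition (3) says that the points of $M$ on or above the diagonal split into $r$ chains, each ending on the diagonal. Adding mirror images, we get a partition of all points into $r$ symmetric chains of odd length. The diagonal points form an antichain. By Dilworth's theorem, (3) is thus equivalent to $\lambda(M)_1=r$.

Assume (1)--(3), with $\varphi$ arbitrary. Then (K) holds. Since $M^-$ has zero diagonal, $d(M^-)$ is as small as possible, and $M^-$ is primitive.

For $M$, sum the coordinates $u_{p,p'}$ over the consecutive pairs in the $r$ chains. The chains have odd length, so $\sigma$ fixes none of these pairs. We can therefore choose signs that make the sum anti-invariant. This gives a point of $\Lambda_M$ at which $x$ has corank $r$.

On the other hand, every $x$ in $\Lambda_N$ has corank at least $\tr N$. Indeed, at $w_N$ it maps the span of the pivots weakly on one side of the diagonal antichain into the span of those strictly on that side. So the open subset of $\Lambda$ where the corank is at most $r$ meets only pieces $\Lambda_N$ with $\tr N\le r$. By \eqref{dimL}, these have dimension at most $\dim\Lambda_M$. Hence $\Lambda_M$ is not in the closure of the other pieces. By Theorem \ref{tests}(b), $M$ is primitive, and $\pi$ is distinguished.

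Conversely, let $\pi$ be distinguished with $\varphi$ multiplicity-free. Then (1) and (2) follow from (K). We show that $\lambda(M)_1=r$ for every primitive $M$ with entries at most $1$, by induction on the number of off-diagonal entries. The diagonal case is clear.

Let $M'$ be the truncation that deletes one maximal interval $[i,j]$, $i<j$. It is primitive, so $\lambda(M')_1=r$. An antichain contains at most one of $(i,j)$ and $(j,i)$. Hence $\lambda(M)$ has at most $r+1$ columns. Exactly $r$ of them have odd length, so at most one has even length. By Theorem \ref{tests}(a), none has even length.
\end{proof}

\section{Calculation of gamma factors}\label{gammas}

Put $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$. For $a+b\ge0$, Tate's formula reads
\[
\gamma(s,\chi_{a,b};\psi)=\Gamma_\CC(1-s+b)/\Gamma_\CC(s+a).
\]
For $a+b<0$ it gives $(-1)^{a+b}\Gamma_\CC(1-s-a)/\Gamma_\CC(s-b)$, which is the same function by the reflection formula. By multiplicativity \cite{J},
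\begin{equation}\label{product}
\gamma(s,\pi\times\pi';\psi)=\prod_{i,j}\frac{\Gamma_\CC(1-s+b_i+b'_j)}{\Gamma_\CC(s+a_i+a'_j)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{gamma}]
(a) By (K) we may replace $b_i$ by $a_i$ and $b'_j$ by $a'_j$ in \eqref{product}. At $s=\half+t$, each factor becomes $\Gamma_\CC(y-t)/\Gamma_\CC(y+t)$ with $y=\half+a_i+a'_j$. As $t\to0$, this tends to $-1$ if $y\in\ZZ_{\le0}$, and to $1$ otherwise.

(b) Let $\pi$ be generic, and put $\gamma_k=\gamma(\half,\pi\times\chi_{k,k};\psi)$. For large $k$, \eqref{product} gives
\[
\gamma_{k+1}/\gamma_k=\prod_i\frac{\half+b_i+k}{\half+a_i+k}.
\]
So if every $\gamma_k$ equals $1$, the multisets $\{a_i\}$ and $\{b_i\}$ coincide. The same holds if $\pi$ is distinguished. We may therefore assume it.

A generic irreducible representation is determined by its infinitesimal character. Hence $\varphi$ is stable under $(a,b)\mapsto(b,a)$, and its pairs with entries in $\half+\ZZ$ all have the form $(a,a)$. The calculation in (a) shows that $\gamma_k=1$ for large $k$. It also shows that $\gamma_k/\gamma_{k+1}=(-1)^{m_k}$, where $m_k$ is the multiplicity of $-\half-k$ among the $a_i$. So all $\gamma_k$ equal $1$ exactly when (K) holds. For generic $\pi$, (K) is equivalent to distinction \cite{PWZ}.
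\end{proof}

\end{document}
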